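\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Mean convex cones and anisotropic self-expanders]{Mean convex cones and self-expanding solutions for anisotropic mean curvature flows}
\author{Claude}
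\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the properly embedded mean convex self-expanders of mean curvature flow with an arbitrary smooth, even, elliptic anisotropy and an arbitrary smooth even mobility, in every dimension $n\ge2$. Apart from hyperplanes, the connected ones correspond bijectively to the connected open cones that are mean convex and not minimizing. No regularity of the cone is assumed (see Theorem \ref{main}). The self-expander also carries every weak flow that starts from the boundary of the cone and moves into its interior. This extends theorems of Q. Ding and Z. Wang for the isotropic flow.
\end{abstract}

\maketitle

\section{Introduction}

The singularities of a cone in Euclidean space can often be removed by pushing the cone to one side. Hardt-Simon \cite{HS} did this for area-minimizing hypercones with an isolated singularity: each side is foliated by the dilations of one smooth minimal hypersurface. In Problem 5.7 of \cite{Br}, Lawson asked whether stable cones can be approximated by smooth hypersurfaces of positive mean curvature, and the first results on this question are due to Lin \cite{Li}.

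For cones that are not minimizing, Ding \cite{D} found that the minimal leaf is replaced by a \emph{self-expander}, that is, a hypersurface $M$ such that $\sqrt t M$ moves by mean curvature. His main theorem concerns a domain $\Om$ bounded by a $C^{3,\alpha}$-regular cone that is mean convex and not minimizing. It states that $\Om$ contains a unique smooth self-expander asymptotic to $\p\Om$, which has positive mean curvature and whose dilations foliate $\Om$. Z. Wang \cite{W} proved the existence part for singular cones that are mean convex in the viscosity sense. He also extended the existence part of \cite{HS} to all minimizing cones, and so solved Lawson's problem. Uniqueness for singular cones is left open in \cite{W}. Both authors construct $M$ by minimizing Ilmanen's weighted area $\int e^{|x|^2/4}d\mu$ (see \cite{I}), and both rely on the regularity theory of singular minimal hypersurfaces.

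In this paper we consider the whole family of anisotropic flows
\begin{equation}\label{floweq}
\beta(\nu)V=H_\Phi .
\end{equation}
Here $V$ is the velocity in the direction of the unit normal $\nu$, and $H_\Phi$ is the mean curvature associated with the energy $\int\Phi(\nu)d\mu$. The \emph{anisotropy} $\Phi$ is any norm on $\R^{n+1}$ that is smooth away from the origin, with $D^2\Phi(\nu)$ positive definite on $\nu^\perp$. The coefficient $\beta$, the inverse of the \emph{mobility}, is any smooth, positive, even function on $\Sn$. The self-expanders of \eqref{floweq} are the solutions of
\begin{equation}\label{SE}
H_\Phi=\tfrac12\beta(\nu)\lan x,\nu\ran .
\end{equation}
The \emph{isotropic case} is $\Phi(\nu)=|\nu|$, $\beta=1$.

Cesaroni-Kr\"oner-Novaga \cite{CKN} constructed the self-expanders of \eqref{floweq} that come out of cones which are entire Lipschitz graphs. For other cones the methods of \cite{D,W} do not apply. There is no counterpart of the weighted area for general $\Phi$ and $\beta$, the monotonicity formula is special to the area integrand \cite{A}, and minimizers can be singular already in $\R^4$ \cite{Mo}. We show that Ding's theorem nevertheless holds for all these flows, for cones with no regularity at all, and that it has a converse.

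\begin{theorem}\label{main}
Let $\Om$ be a conical domain in $\R^{n+1}$, $n\ge2$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Om$ is mean convex and not minimizing.
\item[(b)] There is a smooth, connected, properly embedded self-expander $M$ with $H_\Phi>0$ such that $\{\sqrt tM\}_{t>0}$ is a foliation of $\Om$.
\end{enumerate}
When they hold, $M$ is the only properly embedded self-expander in $\Om$ that is asymptotic to $\p\Om$. Moreover, $\Om\mapsto M$ is a bijection from the conical domains satisfying {\rm(a)} onto the connected, properly embedded self-expanders with $H_\Phi\ge0$ other than hyperplanes through the origin.
\end{theorem}

The terms in (a) are defined in section 2. Mean convexity is meant in the viscosity sense. A domain that fails to be minimizing in $\overline\Om$ in the usual sense is not minimizing in our sense (Lemma \ref{classical}), so the hypotheses of \cite{D,W} imply (a) for the domains considered there. The domain may lie on both sides of a part of its boundary. An example of a mean convex domain of this kind is the cone over a Clifford solid torus in $\mathbb S^3$ cut along a totally geodesic meridian disc. Such domains are not considered in \cite{D,W}, and a classification has to allow for them.

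Uniqueness holds among all weak flows, with no assumption of self-similarity, smoothness or growth. Weak flows are defined in section 2. They include level set flows and, in the isotropic case, supports of Brakke flows.

\begin{theorem}\label{flow}
Let $\Om$ be a mean convex conical domain and $\{Z_t\}_{t\ge0}$ a weak flow.
\begin{enumerate}
\item[(i)] If $\Om$ is minimizing and $Z_0\cap\Om=\emptyset$, then $Z_t\cap\Om=\emptyset$ for all $t$.
\end{enumerate}
Suppose now that $\Om$ is not minimizing, and let $u$ be the function on $\Om$ equal to $t$ on $\sqrt tM$.
\begin{enumerate}
\item[(ii)] If $Z_0\cap\Om=\emptyset$, then $u\le t$ on $Z_t\cap\Om$. If $Z_t\subset\Om$ for all $t>0$, then $u\ge t$ on $Z_t$. In particular, if both conditions hold, then $Z_t\subset\sqrt tM$ for all $t>0$.
\item[(iii)] If $Z_t\subset\Om$ for all $t>0$ and $Z_0$ is asymptotic to $\p\Om$, then for every $\rho>0$ the set $(t^{-1/2}Z_t)\cap B_\rho$ lies in any given neighborhood of $M$ for all large $t$.
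\end{enumerate}
\end{theorem}

Thus a flow can enter a mean convex cone from its boundary if and only if the cone is not minimizing. The restriction to $\Om$ in the uniqueness statements cannot be dropped, even in the isotropic case \cite{AIC}. We do not treat self-expanders that are not proper, and we do not address the uniqueness of minimal leaves in minimizing cones.

As in \cite{HS,D,W}, smoothness comes from the positivity of the support function $\lan x,\nu\ran$. We work only with smooth hypersurfaces, namely closed star-shaped solutions of a penalized equation. Their limit could split into a smooth graph over part of the link and a singular conical part. The main step in the existence proof (Proposition \ref{limit}) excludes this. We show that the graphical part inherits De Giorgi's inequality up to its boundary, so no maximum principle for singular hypersurfaces is needed. Uniqueness comes from a comparison theorem (Theorem \ref{comparison}) that uses no information on the asymptotics at infinity.

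\textbf{Conventions and notation.}
Throughout, $n\ge2$ and $B_r$ is the open ball of radius $r$ about the origin in $\R^{n+1}$. For $U\subset\Sn$ we put $C(U)=\{r\theta\,|\ r>0,\ \theta\in U\}$. A \emph{conical domain} is a set $\Om=C(U)$ with $U$ open, connected, nonempty and different from $\Sn$. We write $d(x)=\dist(x,\R^{n+1}\setminus\Om)$, and call a set $S$ \emph{asymptotic to $\p\Om$} if $d(x)=o(|x|)$ as $x\to\infty$ in $S$. We abbreviate $H_\Phi$ to $H$. The letter $c$ denotes positive constants that may change from line to line. They depend only on $n,\Phi,\beta$ and on the parameters indicated.

\section{Preliminaries and notation}

Let $M$ be a hypersurface with unit normal $\nu$, area measure $\mu$ and second fundamental form $A=(h_{ij})$, where $\na_i\nu=-h_{ij}e_j$ in an orthonormal frame. We write $\Phi''=(\Phi_{ij})$ for the restriction of $D^2\Phi(\nu)$ to $TM$, and set
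$$H=\Phi_{ij}h_{ij}=-\dv_MD\Phi(\nu),\qquad \vp=\lan x,\nu\ran .$$
If two regions touch and one contains the other, then the smaller region has the larger $H$ at the contact point, with respect to the inner normals. A sphere of radius $r$ with its outer normal has $H=-\Theta(\nu)/r$, where $\Theta=\tr D^2\Phi$. For a function $g$ on $\R^{n+1}$ put
$$\cL_\nu g=\tr\big(D^2\Phi(\nu)D^2g\big).$$
By homogeneity and ellipticity, for unit vectors $\nu,\nu'$ we have
\begin{equation}\label{ell}
c^{-1}|\nu-\nu'|^2\le\Phi(\nu)-\lan D\Phi(\nu'),\nu\ran\le c|\nu-\nu'|^2,\qquad \lan D\Phi(\nu),\nu\ran=\Phi(\nu).
\end{equation}

For a smooth function $w$ on an open set $U\subset\Sn$, define the radial graph and the region beyond it by
$$M_w=\{e^{w(\theta)}\theta\,|\ \theta\in U\},\qquad K_w=\{r\theta\,|\ \theta\in U,\ r\ge e^{w(\theta)}\}.$$
We take $\nu$ pointing into $K_w$ and regard functions on $M_w$ also as functions of $\theta$. With $s=\lan\theta,\nu\ran>0$,
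\begin{equation}\label{graph}
\na w=\theta-\frac\nu s,\qquad \vp=e^ws,\qquad |\na w|\le\frac{e^w}\vp,\qquad d\mu=\frac{e^{(n+1)w}}{\vp}\,d\theta .
\end{equation}
The dilations of $M_w$ are the level sets of $u(r\theta)=r^2e^{-2w(\theta)}$, and $|Du|=2/\vp$ on $M_w$. Let $Y=D\Phi(Du)$. This vector field is homogeneous of degree zero, and at the point $r\theta$ we have
\begin{equation}\label{level}
-\dv Y=\frac{e^wH}{r},\qquad -\cL_\nu u=\frac{2H}\vp .
\end{equation}
In particular, \eqref{SE} is equivalent to $-\cL_\nu u=\beta(\nu)$. On $\Sn$ the first identity says that
\begin{equation}\label{weak}
\int_U\lan Y,\na f-nf\theta\ran\,d\theta=\int_Uf\,e^wH\,d\theta\qquad\text{for } f\in\mathrm{Lip}_c(U).
\end{equation}
Thus $e^wH$ is a quasilinear elliptic operator in $w$ that involves only $\theta$, $\na w$ and $\na^2w$. If $M_{w_1}$ and $M_{w_2}$ are self-expanders, it follows that $w_1-w_2$ has no positive interior maximum. Indeed, at such a point $\nu_1=\nu_2$ and $e^{w_1}H_1\le e^{w_2}H_2$, so \eqref{SE} gives $e^{2w_1}\le e^{2w_2}$.

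A conical domain $\Om$ is \emph{mean convex} if the following holds for every $y\in\p\Om\setminus\{0\}$. Whenever a smooth hypersurface passes through $y$ and one of its sides lies in $\Om$ near $y$, it has $H(y)\ge0$ with respect to the normal pointing to that side.

To define minimizing cones we measure the energy of $\p\Om$ from inside, so that slits are counted twice. For a nonnegative Lipschitz function $\eta$ with compact support in $\R^{n+1}$, put
$$\mathcal A_\Om(\eta)=\inf\ \liminf_{k\to\infty}\int_{\p^*E_k}\eta\,\Phi(\nu_{E_k})\,d\cH^n .$$
The infimum is over sequences of compact sets $E_k\subset\Om$ of finite perimeter such that $|(\Om\setminus E_k)\cap\{\eta>0\}|\to0$. We call $\Om$ \emph{minimizing} if
\begin{equation}\label{min}
\mathcal A_\Om(\eta)\le\int_\Om\Phi(D\eta)\,dx\qquad\text{for all such }\eta .
\end{equation}
The usual notion is the following. Write $P_\Phi(E;B)=\int_{B\cap\p^*E}\Phi(\nu_E)d\cH^n$. Then $\Om$ is \emph{perimeter minimizing from inside} if it has locally finite perimeter and $P_\Phi(\Om;B)\le P_\Phi(E;B)$ whenever $B$ is a ball, $E\subset\Om$ and $\Om\setminus E\Subset B$.

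\begin{lemma}\label{classical}
A minimizing conical domain is perimeter minimizing from inside. The converse holds if $\cH^n(\p\Om\setminus\p^*\Om)=0$.
\end{lemma}

\begin{proof}
Let $\Om$ be minimizing. By lower semicontinuity it has locally finite perimeter, and
\begin{equation}\label{trace}
\int_{\p^*\Om}\eta\,\Phi(\nu_\Om)\,d\cH^n\le\int_\Om\Phi(D\eta)\,dx .
\end{equation}
Given a competitor $E$ of finite perimeter in $B$, choose $0\le\xi\in C_c^\infty(B)$ equal to $1$ near the closure of $\Om\setminus E$. Put $J(f)=\int\xi\,\Phi(Df)$ for $f\in BV(B)$, and let $f_i$ be mollifications of $\chi_E$. By \eqref{trace} with $\eta=\xi(1-f_i)$,
$$J\big(\max\{f_i,\chi_\Om\}\big)=\int_{B\setminus\Om}\xi\,\Phi(Df_i)+\int_{\p^*\Om}\xi(1-f_i)\Phi(\nu_\Om)\le J(f_i)+\int_\Om(1-f_i)\Phi(D\xi).$$
The last integral tends to $0$ and $J(f_i)\to J(\chi_E)$. By lower semicontinuity $J(\chi_\Om)\le J(\chi_E)$, which is the claim.

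Conversely, comparison with $E=\Om\setminus\{\eta>t\}$ and the coarea formula give \eqref{trace}. By Schmidt \cite{Sc}, a bounded open set $G$ whose perimeter is finite and equal to $\cH^n(\p G)$ is an $L^1$ limit of smooth sets $G_k\Subset G$ with converging perimeters. Apply this to $G=\Om\cap B_r$ with $r$ large. By Reshetnyak's continuity theorem, $\mathcal A_\Om(\eta)$ is at most the left side of \eqref{trace}.
\end{proof}

A \emph{weak flow} is a closed set $Z\subset\R^{n+1}\times[0,\infty)$, with slices $Z_t$, that has the following property. Let $(x_0,t_0)\in Z$ with $t_0>0$, and let $g$ be smooth near this point. If the restriction of $g$ to $Z\cap\{t\le t_0\}$ has a local minimum at $(x_0,t_0)$, then at that point
\begin{equation}\label{visc}
\beta(\nu)\,\p_tg\le\cL_\nu g\qquad\text{for some unit vector $\nu$ with }Dg=|Dg|\nu .
\end{equation}
A smooth solution of \eqref{floweq} has this property. At the minimum $Dg$ is normal to the flow, $\p_tg+V\lan Dg,\nu\ran\le0$ and $\cL_\nu g+H\lan Dg,\nu\ran\ge0$, and the choice of $\nu$ does not matter because $\Phi$ and $\beta$ are even. For level set flows and Brakke flows see \cite{CGG,AS}.

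Fix $c_0>2\max\Theta/\min\beta$. By \eqref{visc}, the function $|x-x_0|^2+c_0t$ attains its minimum over $Z\cap\{t\le t_0\}$ at $t=0$. Hence
\begin{equation}\label{speed}
\dist(x_0,Z_0)^2\le c_0t_0\qquad\text{for }x_0\in Z_{t_0}.
\end{equation}

\section{Geometry of mean convex self-expanders}

\subsection{The support function}
Under a normal variation $f\nu$, the variation of $H$ is $\dv(\Phi''\na f)+Qf$, where $Q=\Phi_{ij}h_{ik}h_{kj}\ge c^{-1}|A|^2$ (see \cite{CM}). Applied to dilations this gives
$$\dv(\Phi''\na\vp)+Q\vp=-H-\lan x,\na H\ran .$$
Suppose that $H=h(x,\nu)$ for a smooth function $h$ on a subset of $\R^{n+1}\times\Sn$. Since $\na_{x^T}\nu=\na\vp$, we obtain
\begin{equation}\label{jacobi}
\dv(\Phi''\na\vp)+\lan D_\nu h,\na\vp\ran+Q\vp=-\big(h+\lan x,D_xh\ran\big)+\lan\nu,D_xh\ran\vp .
\end{equation}
For a self-expander the right side equals $-\frac12\beta\vp$.

\begin{lemma}\label{radial}
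Let $M$ be a connected, properly embedded self-expander with $H\ge0$. Then either $M$ is a hyperplane through the origin, or $M=M_w$ for a function $w$ on a connected open set $U\ne\Sn$ with $w\to+\infty$ at $\p U$.
\end{lemma}

\begin{proof}
We have $\vp\ge0$, so by \eqref{jacobi} and the strong maximum principle either $\vp\equiv0$ or $\vp>0$. In the first case $M$ is a smooth closed cone, hence a hyperplane. In the second case $0\notin M$. The hypersurface $M$ separates $\R^{n+1}$, and rays from the origin always cross it in the direction of $\nu$. So each ray meets $M$ at most once, and $M=M_w$. Since $M$ is closed, $w\to+\infty$ at $\p U$. Finally $U\neq\Sn$, because $H<0$ at a maximum of $|x|$.
\end{proof}

\subsection{The cone swept out by a self-expander}

\begin{lemma}\label{necessary}
Let $\Om=C(U)$ be a conical domain, and let $M_w$ be a self-expander with $w\to+\infty$ at $\p U$. Then $\Om$ is mean convex and not minimizing.
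\end{lemma}

\begin{proof}
The function $u=|x|^2e^{-2w}$, extended by zero, is continuous on $\R^{n+1}$. In $\Om$ it has no critical points, and its level sets have $H>0$.

Suppose that a smooth region $G\subset\Om$ touches $\p\Om$ at $y\ne0$ with $H(y)<0$. After bending $\p G$ to fourth order and intersecting $G$ with a small ball about $y$, we may assume that $\overline G\setminus\{y\}\subset\Om$. For small $t>0$ the set $\overline G+t\nu(y)$ lies in $\Om$, and the minimum of $u$ over it is attained at a boundary point that tends to $y$ as $t\to0$. There it touches a superlevel set of $u$ from inside, which forces $H>0$. This contradiction shows that $\Om$ is mean convex.

Suppose next that \eqref{min} holds. We have $-\dv Y=\beta/|Du|$. For compact $E_k\subset\Om$, \eqref{ell} and the divergence theorem give
$$\int_{\p^*E_k}\eta\,\Phi(\nu_{E_k})\ge\int_{E_k}\Big(\frac{\beta\eta}{|Du|}-\lan Y,D\eta\ran\Big).$$
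Hence, by Fatou's lemma,
\begin{equation}\label{test}
\int_\Om\frac{\beta\eta}{|Du|}\le\int_\Om\big(\Phi(D\eta)+\lan Y,D\eta\ran\big).
\end{equation}
In particular $1/|Du|$ is integrable on bounded subsets of $\Om$. For $\tau,\kappa\in(0,1)$ put $\zeta=\tau(1-|x|^2)$ and $\eta=(\zeta-\max\{u,\kappa\})_+$, which is a Lipschitz function. On $\{\kappa<u<\zeta\}$ the integrand on the right of \eqref{test} is
$$\Phi(Du-D\zeta)-\lan D\Phi(Du),Du-D\zeta\ran\le c\frac{|D\zeta|^2}{|Du|}\le\frac{c\tau^2}{|Du|}.$$
It is bounded on $\{0<u\le\kappa\}\cap B_1$, whose measure tends to $0$ with $\kappa$, and it vanishes almost everywhere else. Letting $\kappa\to0$, we get
$$\int_{\Om\cap\{u<\zeta\}}\frac{\zeta-u}{|Du|}\le c\tau^2\int_{\Om\cap\{u<\zeta\}}\frac1{|Du|}.$$
On each ray in $\Om$ we have $\zeta-u=\tau(1-r^2/r_0^2)$ for some $r_0>0$, and $|Du|$ is proportional to $r$. So the left side equals $\frac{2\tau}{n+2}\int_{\Om\cap\{u<\zeta\}}|Du|^{-1}$. This is impossible for small $\tau$.
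\end{proof}

\section{Estimates for compact supersolutions}

Let $0<\ep\le1$. An \emph{$\ep$-supersolution} is a closed hypersurface $M=M_w$, with $w\in C^\infty(\Sn)$, such that
\begin{equation}\label{super}
H\le\tfrac12\beta(\nu)\vp-\ep|x|^{-2}.
\end{equation}
We say that it is \emph{exact} in an open set $W\subset\R^{n+1}$ if equality holds on $M\cap W$. We write $K=K_w$. At a minimum of $|x|$ we have $H\ge-c/|x|$, and therefore
\begin{equation}\label{origin}
|x|\ge c^{-1}\ep\quad\text{on }K .
\end{equation}

\subsection{Integral estimates}
Let $\eta\ge0$ be Lipschitz with compact support. By \eqref{level} and \eqref{super}, $-\dv Y\le ce^{2w}/|x|$. The divergence theorem on $K$ gives
\begin{equation}\label{calib}
\int_M\eta\,\Phi(\nu)\,d\mu\le\int_K\Phi(D\eta)\,dx+c\int_K\eta\,\frac{e^{2w}}{|x|}\,dx .
\end{equation}
Since $e^w\le|x|$ on $K$, it follows that
\begin{equation}\label{area}
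\mu(M\cap B_r)\le c(r^n+r^{n+2})\qquad\text{for all }r>0 .
\end{equation}

The arguments of this section follow the classical integral approach to gradient estimates \cite{LU,Si}. The use of a stability inequality to absorb the curvature term in the Sobolev inequality is also known, see \cite{Wi}.

\begin{lemma}\label{integral}
Let $M$ be an $\ep$-supersolution that is exact in an open set $W\subset B_L\setminus B_{\ep^{1/3}}$. Let $f$ be a Lipschitz function with compact support in $M\cap W$, let $0<l<k$, and put $q=\frac{2n}{n-1}$. Then, with $c=c(L)$,
\begin{align}
\int_M\big(|A|^2+|\na\log\vp|^2\big)f^2&\le c\int_M\big(|\na f|^2+f^2\big),\label{stab}\\
(k-l)^2\Big(\int_{M\cap\{\vp<l\}}|f|^q\Big)^{2/q}&\le ck^2\int_{M\cap\{\vp\le k\}}\big(|\na f|^2+f^2\big).\label{DG}
\end{align}
\end{lemma}

\begin{proof}
For $h=\frac12\beta(\nu)\lan x,\nu\ran-\ep|x|^{-2}$ we have $|D_\nu h|\le c|x|$. The right side of \eqref{jacobi} is
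$$-\tfrac12\beta\vp-\ep|x|^{-2}+2\ep\vp^2|x|^{-4}\le2\ep|x|^{-3}\vp\le2\vp .$$
Hence on $M\cap W$
\begin{equation}\label{J}
\dv(\Phi''\na\vp)+c^{-1}|A|^2\vp\le c\big(|\na\vp|+\vp\big).
\end{equation}
Multiplying by $f^2/\vp$, integrating by parts and using Young's inequality gives \eqref{stab}. The Michael-Simon inequality \cite{MS} gives $\|g\|_{n/(n-1)}\le c\int(|\na g|+|A||g|)$ for compactly supported $g$ on $M$. With $g=f^2$ and \eqref{stab} we obtain
\begin{equation}\label{sob}
\|f\|_q^2\le c\int_M\big(|\na f|^2+f^2\big).
\end{equation}
Now put $v=(k-\vp)_+$ and multiply \eqref{J} by $f^2v$. This gives
$$\int_M f^2|\na v|^2\le ck^2\int_{M\cap\{\vp<k\}}\big(|\na f|^2+f^2\big).$$
Then \eqref{DG} follows from \eqref{sob} applied to $fv$.
\end{proof}

\begin{lemma}\label{iteration}
Let $W'\Subset W$ be open sets in $\R^{n+1}$. Let $M$ be a hypersurface, not necessarily complete, on which $\vp>0$ and \eqref{DG} holds for all $f\in C_c^\infty(W)$ and all $0<l<k$. There is $\delta>0$, depending only on $n$, the constant in \eqref{DG} and $\dist(W',\p W)$, such that for every $k>0$
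$$\mu\big(M\cap W\cap\{\vp\le k\}\big)\le\delta\quad\Longrightarrow\quad\vp\ge k/2\ \text{ on }M\cap W'.$$
\end{lemma}

\begin{proof}
Let $W_i$ be the neighborhood of $W'$ of radius $2^{-i}\dist(W',\p W)$. Put $k_i=(1+2^{-i})k/2$ and $m_i=\mu(M\cap W_i\cap\{\vp\le k_i\})$. Apply \eqref{DG} with the levels $\frac12(k_i+k_{i+1})<k_i$ and a cutoff function between $W_{i+1}$ and $W_i$. We get $m_{i+1}\le(c\,16^im_i)^{n/(n-1)}$. So $m_i\to0$ if $m_0$ is small, and the claim follows from the continuity of $\vp$.
\end{proof}

\subsection{Gradient estimates}
Let $\cB_\rho$ denote concentric geodesic balls of radius $\rho$ in $\Sn$.

\begin{proposition}\label{gradient}
Let $M=M_w$ be an $\ep$-supersolution, and let $a>0$ satisfy $\ep\le(a/8)^3$.
\begin{enumerate}
\item[(i)] If $M$ is exact in $C(\cB_{4\rho})$, where $\rho<\pi/8$, then $e^w\le c/\rho$ on $\cB_{3\rho}$. Moreover $\vp\ge c(a,\rho)^{-1}$ on $M\cap C(\cB_\rho)\setminus B_a$.
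\item[(ii)] If $M$ is exact in $B_L$ and $M\cap B_a=\emptyset$, then $\vp\ge c(a,L,L')^{-1}$ on $M\cap B_{L'}$ for every $L'<L$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with the bound for $e^w$. Fix $\theta_0\in\cB_{3\rho}$ and put $P(x)=\lan x,\theta_0\ran^2-|x|^2\cos^2\rho$. Let $\lambda>0$ be the maximum of $P$ on the part of $M$ over the closed ball of radius $\rho$ about $\theta_0$. It is attained at a point $x$ over the open ball, and $|x|^2\ge\lambda$. By homogeneity $u\ge P/\lambda$ near $x$, with equality at $x$. So at this point $|Du|\le2|x|/\lambda$ and
$$\beta-\ep|Du||x|^{-2}=-\cL_\nu u\le c/\lambda .$$
Hence $\beta\le c\lambda^{-1}+2\lambda^{-3/2}$, and $e^{2w(\theta_0)}\sin^2\rho\le\lambda\le c$.

For the lower bounds on $\vp$ we use the tangent vector field $T=\Phi(\nu)x-\vp D\Phi(\nu)$. From $\na_{x^T}\nu=\na\vp$ we get $\dv_MT=n\Phi(\nu)+\vp H$. Let $W$ and $L$ be as in Lemma \ref{integral}, and put $\ell=\log(L/\vp)\ge0$ on $M\cap W$. Let $\zeta$ be a locally Lipschitz function on $\R^{n+1}\setminus\{0\}$ whose support meets $M$ in a compact subset of $W$. Integrating $\dv_M(\ell\zeta T)$ gives
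$$\int_M\ell\,\Phi(\nu)\big(n\zeta+\lan x,D\zeta\ran\big)=\int_M\ell\vp\big(\lan D\Phi(\nu),D\zeta\ran-H\zeta\big)-\int_M\zeta\lan T,\na\ell\ran .$$
On $M\cap W$ the functions $\ell\vp$ and $\ell\vp H$ are bounded. For the first this is clear, and for the second we use $\ep|x|^{-2}\le|x|$. The last integral is controlled by \eqref{stab}, with a cutoff function equal to $1$ on the support of $\zeta$, and by \eqref{area}. So the right side is bounded in terms of $L$ and the cutoff functions.

In case (i) take $L=1+c/\rho$ and $W=C(\cB_{3\rho})\cap\{a/8<|x|<L\}$. Choose
$$\zeta(r\theta)=r^{-n}(r-a/4)_+\,\zeta_0(\theta),$$
where $0\le\zeta_0\in C_c^\infty(\cB_{5\rho/2})$ equals $1$ on $\cB_{2\rho}$. Then $n\zeta+\lan x,D\zeta\ran$ equals $r^{1-n}\zeta_0$ for $r>a/4$ and vanishes for $r<a/4$. Hence $\int\ell\,d\mu\le c(a,\rho)$ over $M\cap C(\cB_{2\rho})\setminus B_{a/4}$.

In case (ii) take $W=\{a/2<|x|<L\}$ and $\zeta=r^{-n}(L''-r)_+$, where $L''=\frac12(L+L')$. Then $n\zeta+\lan x,D\zeta\ran=-r^{1-n}$ for $r<L''$. Hence $\int_{M\cap B_{L''}}\ell\,d\mu\le c(a,L,L')$.

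In both cases the part of the region of integration where $\vp\le k$ has measure at most $c/\log(L/k)$. We choose $k$ small and apply Lemma \ref{iteration}.
\end{proof}

\section{Comparison at infinity}

The proof of the next theorem starts from the monotonicity inequality \eqref{ell}, which is the usual tool for comparing minimal graphs over unbounded domains (see \cite{CK}). The main point is the choice of the test function. Note that nothing is assumed about $w_1$ near $\p U$, or about $\p U$ itself.

\begin{theorem}\label{comparison}
Let $U\ne\Sn$ be open and $w_1,w_2\in C^\infty(U)$. Suppose that $H\ge\frac12\beta\vp$ on $M_{w_1}$, that $H\le\frac12\beta\vp$ on $M_{w_2}$, and that $w_2\to+\infty$ at $\p U$. Then $w_1\le w_2$.
\end{theorem}

\begin{proof}
We use the index $i$ for quantities that belong to $w_i$, and put
$$\gamma_i=e^{2w_i},\quad\beta_i=\beta(\nu_i),\quad z=w_1-w_2,\quad Y=Y_1-Y_2,\quad\delta=|\nu_1-\nu_2|.$$
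The function $\gamma_2$ has a positive minimum. By \eqref{weak}, for $0\le f\in\mathrm{Lip}_c(U)$,
\begin{equation}\label{diff}
\int_U\lan Y,\na f-nf\theta\ran\ge\frac12\int_Uf(\gamma_1\beta_1s_1-\gamma_2\beta_2s_2)\ge\int_Uf\Big(\frac12(\gamma_1-\gamma_2)\beta_1s_1-c\gamma_2\delta\Big).
\end{equation}
By \eqref{ell} and \eqref{graph},
\begin{equation}\label{mono}
|Y|\le c\delta,\qquad\lan Y,\na w_1\ran\le\lan Y,\theta\ran-\frac{\delta^2}{cs_1},\qquad\lan Y,\na w_2\ran\ge\lan Y,\theta\ran .
\end{equation}

Suppose that $z^*=\sup_Uz\in(0,\infty]$. Let $\Lambda$ be a large constant, to be fixed below. The function $(e^{2t}-1)^{-1}$ is integrable at infinity, so we can choose $z_0\in(0,z^*)$ such that
$$\kappa(z):=\Lambda\int_{z_0}^z\frac{dt}{e^{2t}-1}\le1\qquad\text{for }z_0<z\le z^*.$$
Define $F=\exp(-\gamma_2/\kappa(z))$ where $z>z_0$, and $F=0$ elsewhere. Then $F\in C^1(U)$ and $0\le F\le1$. Where $F>0$ we have
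$$\na F=F(a\na w_1-b\na w_2),\qquad a=\frac{\Lambda\gamma_2^2}{\kappa^2(\gamma_1-\gamma_2)},\qquad b=a+\frac{2\gamma_2}\kappa .$$
Take $f=F\,\xi_k(w_2)$ in \eqref{diff}, where $\xi_k(t)=\min\{1,(k+1-t)_+\}$. It has compact support because $w_2\to+\infty$ at $\p U$. Since $a,b\ge0$ and $\xi_k'\le0$, \eqref{mono} gives
$$\lan Y,\na f\ran\le f\Big((a-b)\lan Y,\theta\ran-\frac{a\delta^2}{cs_1}\Big)+c|\xi_k'(w_2)| .$$
Since $\kappa\le1$, we also have $1+(b-a)+\gamma_2\le(3+1/\min\gamma_2)\gamma_2/\kappa$. Therefore
$$\int_Uf\Big(\frac{a\delta^2}{cs_1}+\frac12(\gamma_1-\gamma_2)\beta_1s_1-\frac{c_1\gamma_2}\kappa\delta\Big)\le c\,\cH^n\big(\{k\le w_2\le k+1\}\big),$$
where $c_1$ depends on $\min\gamma_2$ but not on $\Lambda$ or $k$. By Young's inequality and the formula for $a$,
$$\frac{c_1\gamma_2}\kappa\delta\le\frac{a\delta^2}{cs_1}+\frac{cc_1^2}{4\Lambda}(\gamma_1-\gamma_2)s_1 .$$
We fix $\Lambda=cc_1^2/\min\beta$ and obtain
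$$\frac14\int_UF\,\xi_k(w_2)(\gamma_1-\gamma_2)\beta_1s_1\le c\,\cH^n\big(\{k\le w_2\le k+1\}\big).$$
The right side tends to $0$ as $k\to\infty$, because $U$ has finite measure. Hence $F\equiv0$, which contradicts $z_0<z^*$.
\end{proof}

\section{Existence and uniqueness for self-expanders}

In this section $\Om=C(U)$ is a mean convex conical domain.

\subsection{Compact supersolutions adapted to the cone}
The first lemma is a variant of the existence theorem for star-shaped hypersurfaces with prescribed mean curvature \cite{TW}.

\begin{lemma}\label{closed}
Let $0<\ep<\min\{1,\frac12\min\beta\}$ and $1<L<L'$. Let $F\subset\mathcal O\subset\Sn$ with $F$ closed and $\mathcal O$ open. Then there is an $\ep$-supersolution $M\subset B_{L'}$, with equality in \eqref{super} at all points outside $C(\mathcal O)$, such that $K\cap\overline{B_L}\cap C(F)=\emptyset$.
\end{lemma}

\begin{proof}
Choose $0\le\alpha_1\in C_c^\infty(\mathcal O)$ equal to $1$ near $F$. Choose a smooth nonincreasing function $\alpha_2$ equal to $1$ near $[0,L]$ and to $0$ on $[L',\infty)$. For $x=r\theta$ and a constant $\Lambda>0$ put
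$$G_0=-\frac{\Theta(\theta)}r,\qquad G_1=\frac12\beta(\nu)\,r\lan x,\nu\ran-\frac\ep r-\Lambda\alpha_1(\theta)\alpha_2(r),\qquad G_t=(1-t)G_0+tG_1 .$$
We solve $rH=G_t(x,\nu)$ for $w\in C^\infty(\Sn)$ by the continuity method. For $t=0$ a solution is $w=0$. For fixed $\theta$ and $\nu$ with $\lan\theta,\nu\ran>0$ we have $\p_rG_t\ge\min\{\ep,\min\Theta\}r^{-2}$. So the linearized operator has a negative coefficient of order zero and is invertible.

At a maximum of $r$ we have $\nu=\theta$ and $G_t\le-\Theta(\theta)$, which forces $r<L'$. At a minimum we have $G_t\ge-\Theta(\theta)$, which forces $r\ge c^{-1}\ep$. Now use \eqref{jacobi} with $h=G_t/r$, for which $h+\lan x,D_xh\ran=\p_rG_t$. At a minimum of $\vp$ it gives $\p_rG_t\le|D_xh|\vp$. So $\vp$ has a positive lower bound independent of $t$, and $|\na w|$ is bounded by \eqref{graph}. The H\"older gradient estimates and Schauder estimates \cite{GT} bound all higher derivatives. Thus there is a solution for $t=1$.

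Choose $\kappa\in(0,1)$ so that the closed balls of center $t\theta_0$ and radius $\kappa t$, for $\theta_0\in F$ and $0<t\le L$, lie in $\{\alpha_1\alpha_2=1\}$. For small $t$ they are disjoint from $K$. At a first point of contact we would have $-c/\kappa\le rH\le cL'^2-\Lambda$. This is impossible if $\Lambda$ is large.
\end{proof}

Mean convexity enters only through the next lemma, which keeps $M$ away from the region where the penalization acts. Its proof combines a convolution with variable radius, as in \cite{Ca}, with the use of matrix square roots that is familiar from viscosity theory \cite{CIL}.

\begin{lemma}\label{away}
For $0<\ep\le1$ and $0<\rho<\rho'$ there is $\delta=\delta(\ep,\rho,\rho')>0$ such that every $\ep$-supersolution with $K\cap\overline{B_{\rho'}}\subset\Om$ satisfies $d\ge\delta$ on $K\cap B_\rho$.
\end{lemma}

\begin{proof}
In this proof $c$ may depend on $\rho'$. Put $\zeta=(\rho'^2-|x|^2)^2$, so that $|D\zeta|^2\le c\zeta$ on $B_{\rho'}$. We may assume that $K$ meets $B_{\rho'}$. Then $d/\zeta$ attains a positive minimum $\lambda$ over $K\cap B_{\rho'}$ at some point $x_0$. It suffices to show that $\lambda\ge c^{-1}\ep$, and we may assume that $\lambda|D\zeta|\le\frac12$ on $B_{\rho'}$.

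Since $d$ decreases at unit rate towards a nearest point of $\p\Om$, we have $d>\lambda\zeta$ at all interior points of $K\cap B_{\rho'}$. So $x_0\in M$. Let $y_0\in\p\Om$ be nearest to $x_0$, and write $x_0-y_0=\sigma e$ with $\sigma=\lambda\zeta(x_0)$ and $|e|=1$. If $y_0=0$, we are done by \eqref{origin}. So let $y_0\ne0$. The function $|x-y_0|-\lambda\zeta(x)$ has a local minimum on $K$ at $x_0$. Hence at $x_0$
\begin{equation}\label{normal}
e-\lambda D\zeta=m\nu,\qquad\tfrac12\le m\le\tfrac32,\qquad|e-\nu|\le2\lambda|D\zeta| .
\end{equation}
Since $\p\Om$ is a cone, $\lan y_0,e\ran=0$. Thus $\vp(x_0)\le\sigma+\rho'|e-\nu|\le c\lambda$, and \eqref{super} gives
\begin{equation}\label{Hneg}
H(x_0)\le c\lambda-\ep/\rho'^2 .
\end{equation}

For a unit vector $\xi$ let $N(\xi)=(D^2\Phi(\xi)+\xi\otimes\xi)^{1/2}$. Let $O$ be the smallest rotation that takes $\nu=\nu(x_0)$ to $e$, and put $S=N(e)\,O\,N(\nu)^{-1}$. Then
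$$S(\nu^\perp)=e^\perp,\qquad S\,D^2\Phi(\nu)\,S^T=D^2\Phi(e),\qquad|S-I|\le c|e-\nu| .$$
Choose a smooth unit vector field $E$ near $x_0$ such that, at $x_0$,
$$E=e,\qquad D_\nu E=0,\qquad\sigma D_vE=v-\lan v,e\ran e-Sv\quad\text{for }v\perp\nu .$$
This is possible because the prescribed derivatives are orthogonal to $e$. By \eqref{normal} we have $\sigma|DE|\le c\lambda|D\zeta|$, and so $\sigma|DE|^2\le c\lambda$ at $x_0$.

Let $\Psi(x)=x-\lambda\zeta(x)E(x)$. By \eqref{normal}, at $x_0$ we have $D\Psi=S$ on $\nu^\perp$ and $\lan D\Psi(\nu),e\ran=m>0$. So $\Psi$ is a local diffeomorphism with $\Psi(x_0)=y_0$. It maps the interior of $K$ into $\Om$, because $d>\lambda\zeta$ there. By mean convexity, the curvature $H'$ of $\Psi(M)$ at $y_0$ with respect to $e$ is nonnegative. On the other hand, the identity $S\,D^2\Phi(\nu)\,S^T=D^2\Phi(e)$ shows that $H'=\Phi_{ij}\lan\na_i\na_j\Psi,e\ran$, computed on $M$ at $x_0$. Since $|E|=1$ and $m=\lan e-\lambda D\zeta,\nu\ran$, we get
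$$0\le H'=mH-\lambda\cL_\nu\zeta+\sigma\,\Phi_{ij}\lan\na_iE,\na_jE\ran\le mH+c\lambda .$$
Together with \eqref{Hneg} this gives $\lambda\ge c^{-1}\ep$.
\end{proof}

\begin{corollary}\label{sequence}
Let $R\in(1,\infty]$. There are numbers $\ep_j\to0$ and $1<\rho_j<L_j$ with $\rho_j\to R$, and $\ep_j$-supersolutions $M_j=M_{w_j}\subset B_R$, with the following properties.
\begin{enumerate}
\item[(i)] $K_j\cap\overline{B_{L_j}}\subset\Om$.
\item[(ii)] $M_j$ is exact in $B_{\rho_j}$. For every open $U'\Subset U$, it is exact in $C(U')$ when $j$ is large.
\item[(iii)] If $R=\infty$, then $d\ge j$ on $K_j\cap\p B_{L_j}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose small $\ep_j\to0$ and $1<\rho_j<\rho_j'<R$ with $\rho_j\to R$. Let $\delta_j=\delta(\ep_j,\rho_j,\rho_j')$ be given by Lemma \ref{away}, and put $\sigma_j=\min\{1/j,\delta_j/(2\rho_j)\}$. Let $L_j=\rho_j'$ if $R<\infty$, and $L_j=\max\{\rho_j',j/\sigma_j\}$ if $R=\infty$. Apply Lemma \ref{closed} with $L=L_j<L'<R$ and
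$$F=\Sn\cap\{d\le\sigma_j\},\qquad\mathcal O=\Sn\cap\{d<2\sigma_j\}.$$
This gives (i), (iii) and the second part of (ii). By Lemma \ref{away}, $d(x/|x|)\ge2\sigma_j$ on $M_j\cap B_{\rho_j}$, which gives the first part of (ii).
\end{proof}

\subsection{Passage to the limit}

\begin{proposition}\label{limit}
Let $R$ and $w_j$ be as in Corollary \ref{sequence}. Along a subsequence, one of the following holds.
\begin{enumerate}
\item[(A)] $w_j\to-\infty$ locally uniformly in $U$, and $\Om$ is minimizing.
\item[(B)] $w_j\to w$ in $C^\infty_{loc}(U)$, where $M_w$ is a self-expander, $w\le\log R$, and $w\to\log R$ at $\p U$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the limit.} By Proposition \ref{gradient}(i) and \eqref{graph}, for each $k$ the functions $\max\{w_j,-k\}$ are uniformly bounded and uniformly Lipschitz on compact subsets of $U$, for large $j$. So along a subsequence $e^{w_j}$ converges locally uniformly to $e^w$, for a continuous function $w:U\to[-\infty,\infty)$. By elliptic estimates the convergence is smooth on the open set $U^+=\{w>-\infty\}$, and the graph $M_w$ over $U^+$ is a self-expander.

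Suppose that $U^+=\emptyset$. Let $\eta\ge0$ be Lipschitz with compact support in $B_1$. The compact sets $K_j\cap\overline{B_{L_j}}\subset\Om$ are admissible in the definition of $\mathcal A_\Om(\eta)$. The last term of \eqref{calib} tends to zero by dominated convergence. This proves \eqref{min} for such $\eta$, and then for all $\eta$ by scaling. So (A) holds. From now on we assume that $U^+\ne\emptyset$.

\emph{Step 2: $M_w$ stays away from the origin, and $U^+=U$.} For $i\ge1$ define on $M_j\cap B_1$
$$\chi_i=\big(1+i^{-1}\log\vp\big)_+ .$$
Then $0\le\chi_i\le1$, and $|x|\ge\vp\ge e^{-i}$ on the support of $\chi_i$. For fixed $i$ and large $j$, Lemma \ref{integral} applies to $M_j$ in $W=\{e^{-i}/4<|x|<1\}$, with a constant independent of $i$ and $j$. Use \eqref{stab} with a standard cutoff function that equals $1$ on $B_{1/2}\setminus B_{e^{-i}}$. By \eqref{area}, and because $n\ge2$, we get
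$$\int_{M_j\cap B_{1/2}}|\na\chi_i|^2\le c\,i^{-2}.$$
Let $\eta\in C_c^\infty(B_{1/2})$. Then \eqref{DG} with $f=\eta\chi_i$ gives
\begin{equation}\label{DGcut}
(k-l)^2\Big(\int_{M_j\cap\{\vp<l\}}|\eta\chi_i|^q\Big)^{2/q}\le ck^2\int_{M_j\cap\{\vp\le k\}}\big(|\na\eta|^2+\eta^2\big)\chi_i^2+ck^2i^{-2}\sup\eta^2 .
\end{equation}
We write both integrals as integrals over $\Sn$ by \eqref{graph}. For fixed $i$ the integrands are uniformly bounded, because $\vp\ge e^{-i}$ where they do not vanish. They vanish on $\Sn\setminus U$ by Corollary \ref{sequence}(i). At each point of $U\setminus U^+$ they vanish for large $j$, because $\vp\le e^{w_j}\to0$ there. On $U^+$ the convergence is smooth. By Fatou's lemma on the left and the reverse Fatou lemma on the right, \eqref{DGcut} holds with $M_w$ in place of $M_j$.

Now let $i\to\infty$. Since $\vp>0$ on $M_w$, the functions $\chi_i$ increase to $1$. Hence $M_w$ satisfies \eqref{DG} for every $f\in C_c^\infty(B_{1/2})$. These test functions need not vanish at the origin or near the possible boundary of $M_w$.

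By \eqref{area} and Fatou's lemma, $M_w\cap B_{1/2}$ has finite area. So $\mu(M_w\cap B_{1/2}\cap\{\vp\le k\})\to0$ as $k\to0$. By Lemma \ref{iteration}, $\vp$ has a positive lower bound on $M_w\cap B_{1/4}$. Since $\vp\le|x|$, there is $a\in(0,1)$ with $e^w\ge2a$ on $U^+$. As $w$ is continuous, $U^+$ is closed in $U$. As $U$ is connected, $U^+=U$.

\emph{Step 3: the $M_j$ stay away from the origin.} Let $v_j(r)=|K_j\cap B_r|$. By Step 2 and Corollary \ref{sequence}(i), $v_j(a)\to0$. Let $\eta$ tend to $\chi_{B_r}$ in \eqref{calib}. This shows that $\mu(M_j\cap B_r)\le c(v_j'+v_j)$ for almost every $r<a$. The isoperimetric inequality for $K_j\cap B_r$ then gives $v_j^{n/(n+1)}\le c(v_j'+v_j)$. For large $j$ the last term can be absorbed on the left. If $v_j(a/2)>0$, then $(v_j^{1/(n+1)})'\ge c^{-1}$ almost everywhere on $(a/2,a)$. For large $j$ this contradicts $v_j(a)\to0$. Hence $M_j\cap B_{a/2}=\emptyset$ for large $j$.

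\emph{Step 4: boundary values.} Let $1<\rho<R$. By Step 3 and Proposition \ref{gradient}(ii), $\vp$ has a uniform positive lower bound on $M_j\cap B_\rho$ for large $j$. So the functions $\min\{w_j,\log\rho\}$ are uniformly Lipschitz on all of $\Sn$. They equal $\log\rho$ outside $U$. Therefore $\liminf w\ge\log\rho$ at $\p U$. Since $\rho<R$ is arbitrary and $w_j<\log R$, (B) holds.
\end{proof}

\begin{theorem}\label{existence}
Suppose that $\Om$ is not minimizing. Then there is exactly one $w\in C^\infty(U)$ such that $M_w$ is a self-expander and $w\to+\infty$ at $\p U$. Moreover, for every $R\in(1,\infty)$ there is a self-expander $M_{w^R}$ over $U$ with $w^R\le\log R$ and $w^R\to\log R$ at $\p U$, and $w^R\to w$ locally uniformly as $R\to\infty$.
\end{theorem}

\begin{proof}
Alternative (A) is excluded. So Proposition \ref{limit} gives $w$ for $R=\infty$, and $w^R$ for finite $R$. Uniqueness of $w$ follows from Theorem \ref{comparison}. By the maximum principle noted after \eqref{weak}, $w^R$ is nondecreasing in $R$. The estimates of Proposition \ref{gradient}(i) do not depend on $R$ and pass to $w^R$. So $w^R$ converges in $C^\infty_{loc}(U)$ to a solution $\tilde w$. Since $\tilde w\ge w^R$ for all $R$, we have $\tilde w\to+\infty$ at $\p U$. Hence $\tilde w=w$.
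\end{proof}

\subsection{Flows coming out of the cone}
Let $M_j$ be the sequence of Corollary \ref{sequence} with $R=\infty$, and put $u_j=|x|^2e^{-2w_j}$, with $u_j(0)=0$. By \eqref{level} and \eqref{super}, away from the origin
\begin{equation}\label{strict}
-\cL_\nu u_j<\beta(\nu),\qquad\nu=Du_j/|Du_j| .
\end{equation}

\begin{lemma}\label{barrier}
Let $j>1+\sqrt{c_0}$ and $\tau\in(0,1)$. There is $\kappa>0$ such that every weak flow with $d\le\kappa$ on $Z_0\cap B_{1/\kappa}$ satisfies $u_j<1+\tau$ on $Z_1\cap B_{L_j}$.
\end{lemma}

\begin{proof}
Choose $\kappa<\sqrt\tau$ so small that $1/\kappa>2L_j+\sqrt{c_0}$ and $\sqrt\tau\,d>\kappa$ on the compact set $K_j\cap\overline{B_{L_j}}\subset\Om$. Consider $g=t+\tau-u_j$ on the compact set
$$Z\cap\big\{0\le t\le1,\ |x|\le L_j\sqrt{t+\tau}\big\}.$$
If the lemma fails, then $g$ has a nonpositive minimum at some point $(x,t)$, and $x\in\sqrt{t+\tau}\,(K_j\cap\overline{B_{L_j}})$. The choice of $\kappa$ excludes $t=0$. By \eqref{speed},
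$$d(x)\le\kappa+\sqrt{c_0t}<j\sqrt{t+\tau}.$$
So Corollary \ref{sequence}(iii) excludes $|x|=L_j\sqrt{t+\tau}$. Therefore \eqref{visc} applies at $(x,t)$. Since $\Phi$ and $\beta$ are even, it contradicts \eqref{strict}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flow}]
The class of weak flows is invariant under parabolic dilations. So for (i) and the first claim of (ii) it suffices to consider $t=1$. If $Z_0\cap\Om=\emptyset$, then Lemma \ref{barrier} gives $u_j\le1$ on $Z_1\cap B_{L_j}$ for large $j$. We pass to the subsequence of Proposition \ref{limit}.

If $\Om$ is minimizing, Lemma \ref{necessary} excludes (B). So $u_j\to\infty$ in $\Om$, and (i) follows. If $\Om$ is not minimizing, then $u_j\to u=|x|^2e^{-2w}$ locally uniformly in $\Om$, with $w$ as in Theorem \ref{existence} and $M=M_w$. This proves the first claim of (ii).

Now suppose that $Z_t\subset\Om$ for all $t>0$. Let $u^R=|x|^2e^{-2w^R}$, so that $u^R\ge|x|^2/R^2$ in $\Om$. For $0<\tau<t_1$ and $\lambda\in(0,1)$, the function
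$$g=u^R-\lambda(t-\tau)$$
is continuous and coercive on the closed set $Z\cap\{\tau\le t\le t_1\}$. A negative minimum would be attained at a time $t>\tau$. Then \eqref{visc} would give $-\lambda\beta\le\cL_\nu u^R=-\beta$, which is false. So $g\ge0$. Letting $\tau\to0$, $\lambda\to1$ and $R\to\infty$, we get $u\ge t$ on $Z_t$. This completes (ii).

For (iii), fix $\rho>0$ and $\tau\in(0,1)$. Choose $j$ so large that $L_j>\rho$ and $u\le u_j+\tau$ on the compact set $K_w\cap\overline{B_\rho}$. Since $Z_0$ is asymptotic to $\p\Om$, the rescaled flow $t'\mapsto t^{-1/2}Z_{tt'}$ satisfies the hypothesis of Lemma \ref{barrier} when $t$ is large. Together with (ii), this gives $1\le u\le1+2\tau$ on $(t^{-1/2}Z_t)\cap B_\rho$. The compact sets $\{1\le u\le1+2\tau\}\cap\overline{B_\rho}$ decrease to $M\cap\overline{B_\rho}$ as $\tau\to0$, and (iii) follows.
\end{proof}

We can now assemble the classification.

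\begin{proof}[Proof of Theorem \ref{main}]
If (a) holds, let $M=M_w$ be given by Theorem \ref{existence}. It is connected, and it is properly embedded because $w\to+\infty$ at $\p U$. It has $H=\frac12\beta\vp>0$, and its dilations foliate $\Om$. So (b) holds. Also $x/|x|\to\p U$ as $x\to\infty$ in $M$, so $M$ is asymptotic to $\p\Om$. Conversely, (b) implies (a) by Lemmas \ref{radial} and \ref{necessary}.

Let $M'\subset\Om$ be a properly embedded self-expander that is asymptotic to $\p\Om$. The closure $Z$ of $\bigcup_{t>0}\sqrt tM'\times\{t\}$ is a weak flow, with $Z_0\cap\Om=\emptyset$ and $Z_t\subset\Om$ for $t>0$. By Theorem \ref{flow}(ii), $M'\subset M$. Then $M'$ is open and closed in $M$, so $M'=M$.

Finally, the map $\Om\mapsto M$ is injective because $\Om=\bigcup_{t>0}\sqrt tM$. It is surjective by Lemma \ref{radial}, Lemma \ref{necessary} and the uniqueness in Theorem \ref{existence}.
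\end{proof}

\noindent\textbf{Remark.} In the isotropic case we also recover the minimizing property in Ding's theorem. The vector field $e^{|x|^2/4}Du/|Du|$ has divergence $e^{|x|^2/4}(u-1)/|Du|$, which is positive on the side of $M$ into which $\nu$ points and negative on the other side. By the divergence theorem, $M$ minimizes $\int e^{|x|^2/4}d\mu$ under compactly supported changes in $\Om$.

\end{document}
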